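# The complete phase diagram of the Bogoliubov–Bose–Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all minimizers of the Bogoliubov–Bose–Hubbard functional, for all parameters and in both ensembles. There is exactly one critical temperature. The minimizer is unique away from it, exactly two minimizers coexist at it, and the transition is always of first order. This proves the uniqueness of the critical temperature conjectured by Mokrzański and Napiórkowski, and disproves their conjectured formula for it at every coupling. We also answer their question about transitions in the coupling $U$. These occur precisely from a threshold temperature on, and above the threshold they are re-entrant.

## 1. The model and previous results

Let $dp$ be normalized Haar measure on $\mathbb T^3$, let $\varepsilon(p)=2\sum_j(1-\cos p_j)$, and let $U>0$, $T\ge0$. A *state* is a triple $(\gamma,\alpha,\rho_0)$ with $0\le\gamma\in L^1(\mathbb T^3)$, $\alpha$ real, $\alpha^2\le\gamma(1+\gamma)$ and $\rho_0\ge0$. Put
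$$n=\int\gamma,\qquad M=-\int\alpha,\qquad \rho=n+\rho_0,\qquad \beta=\sqrt{(\gamma+\tfrac12)^2-\alpha^2}.$$
The entropy is $S=\int\sigma(\beta-\frac12)$, where $\sigma(x)=(1+x)\ln(1+x)-x\ln x$. With $\mathcal F_0=\int\varepsilon\gamma-TS$, the functionals of Mokrzański and Napiórkowski [1] are
$$\mathcal F^{\rm can}=\mathcal F_0+V,\qquad \mathcal F=\mathcal F^{\rm can}-\mu\rho,$$
$$V=U\rho^2-U\rho_0^2+\tfrac U2(\rho_0-M)^2=Un^2+2Un\rho_0+\tfrac U2(\rho_0-M)^2.$$
The *grand canonical problem* minimizes $\mathcal F$ at given $\mu\in\mathbb R$. The *canonical problem* minimizes $\mathcal F^{\rm can}$ at given $\rho>0$. A minimizer is *superfluid* if $\rho_0>0$ and $\alpha\not\equiv0$, and *insulating* if $\rho_0=0$ and $\alpha\equiv0$. Write
$$J(T,\theta)=\int\frac{dp}{e^{(\varepsilon+\theta)/T}-1},\qquad J(0,\theta)=0.$$

The best previous rigorous results I know for this model are those of [1]. Minimizers exist, and:

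- Grand canonical minimizers are insulating for $\mu\le0$. For $\mu>0$ they are superfluid if $J(T,0)<\mu/2U$, and insulating if $J(T,4\mu+2U)>\mu/2U$.
- Canonical minimizers are superfluid if $J(T,0)<\rho$, and insulating if $J(T,2U\rho)\ge\rho$.

The intermediate regions are left undetermined, and uniqueness is obtained only in the insulating regions. The authors conjecture that there is one critical temperature, given by $J(T_c,0)=\mu/2U$, respectively $J(T_c,0)=\rho$. They also ask whether there is a transition in $U$ at fixed $T>0$ and $\mu$.

For the continuum analogue, Napiórkowski, Reuvers and Solovej proved existence of minimizers and of a transition [2]. In the dilute limit they obtained a first-order transition and the leading shift of the critical temperature [3]. First-order behaviour is also familiar from nonrigorous studies of the Hartree–Fock–Bogoliubov equations; see, for example, [4].

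## 2. Results

**Theorem 1 (phase diagram).**

(a) At $T=0$ both problems have a unique minimizer. For $\mu>0$, respectively $\rho>0$, it is superfluid, and its energy is real analytic in $(\mu,U)$, respectively $(\rho,U)$.

(b) There is a positive real-analytic function $\mu_c(T,U)$ on $(0,\infty)^2$ such that, for $T>0$, the grand canonical problem has

- exactly one minimizer, which is insulating, if $\mu<\mu_c$;
- exactly two minimizers, one of each kind, if $\mu=\mu_c$;
- exactly one minimizer, which is superfluid, if $\mu>\mu_c$.

The same holds for the canonical problem with a positive real-analytic function $\rho_c(T,U)$. The minimizers are given by (3)–(5), and the critical values by the zero of the function (14).

(c) The transition is of first order. At coexistence the superfluid minimizer has strictly smaller entropy. In the grand canonical problem it also has strictly larger density.

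(d) As functions of $T$, both $\mu_c$ and $\rho_c$ are bijections of $(0,\infty)$ with positive derivative. Hence each $\mu>0$, respectively $\rho>0$, has exactly one critical temperature $T_c$, with superfluid below it and insulator above it. It satisfies, respectively,
$$J(T_c,\mu+U)<\frac{\mu}{2U}<J(T_c,0),\qquad J(T_c,U\rho)<\rho<J(T_c,0).\tag{1}$$

Thus $T_c$ is always strictly larger than the value conjectured in [1].

**Theorem 2 (asymptotics).** Fix $T>0$. There are absolute constants $c_0,c_1>0$, defined in Section 6, such that as $U\to0$
$$\mu_c=2UJ(T,0)-c_0\frac{U^2T^2}{16\pi^2}+o(U^2),\qquad \rho_c=J(T,0)-c_1\frac{UT^2}{32\pi^2}+o(U).$$
As $U\to\infty$,
$$\mu_c\sim\Big(\frac{27\,(T\ln U)^4}{32\,U}\Big)^{1/3},\qquad \rho_c\sim\frac{T\ln U}{U}.\tag{2}$$

**Theorem 3 (transitions in $U$).**

(a) There is an increasing homeomorphism $T_*$ of $(0,\infty)$ such that the following holds for every $\mu>0$.

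- If $T<T_*(\mu)$, the minimizer is superfluid for all $U$.
- If $T=T_*(\mu)$, the phases coexist on a nonempty finite set of couplings, and the minimizer is superfluid for all other $U$.
- If $T>T_*(\mu)$, the minimizer is superfluid for all sufficiently small and all sufficiently large $U$. The couplings with a unique, insulating minimizer form a nonempty finite union of open intervals.

(b) In the canonical problem, if $\rho\ge J(T,0)$ the minimizer is superfluid for all $U$. If $0<\rho<J(T,0)$, there is exactly one critical coupling, with insulator below it and superfluid above it.

For large $T$, one change of phase in (a) can already be deduced from the bounds of [1]. The sharp threshold and the re-entrance are new. I do not prove that the union in (a) is a single interval. All results concern the variational model, not the many-body Hamiltonian. Section 8 treats higher dimensions.

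The Gibbs variational principle, the gap equation and Maxwell's equal-area construction used below are classical. The main new ingredients are a convexity property of the superfluid branch (Lemma 6) and a comparison of the two branches (Lemma 7). The proofs do not rely on the results of [1].

## 3. Reduction to two curves

Write $k=2U$, $J(\theta)=J(T,\theta)$ and $J_0=J(T,0)$. On the cone $\mathcal C=\{(\theta,\Delta):\theta\ge|\Delta|\}$ define
$$a=\theta+\Delta,\qquad b=\theta-\Delta,\qquad E=\sqrt{(\varepsilon+a)(\varepsilon+b)},\qquad f=\frac1{e^{E/T}-1},$$
and the *Gibbs pair*
$$\gamma_{\theta,\Delta}=\frac{\varepsilon+\theta}{E}\Big(f+\frac12\Big)-\frac12,\qquad \alpha_{\theta,\Delta}=-\frac\Delta E\Big(f+\frac12\Big).\tag{3}$$
Denote its moments by $n(\theta,\Delta)$ and $M(\theta,\Delta)$. Put
$$\psi(E)=\frac E2+T\ln(1-e^{-E/T}),\qquad \Phi(\theta,\Delta)=\int\Big(\psi(E)-\frac{\varepsilon+\theta}2\Big).$$
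At $T=0$ we set $f=0$ and $\psi(E)=E/2$.

We have $\psi'=f+\frac12>0$, $\psi''\le0$ and $\psi'''\ge0$, with strict inequalities if $T>0$. Since $\varepsilon\le E\le\varepsilon+\theta$, the function $\Phi$ is continuous on $\mathcal C$. In the interior it is real analytic, jointly with $T$ when $T>0$, and
$$\Phi_\theta=n,\qquad\Phi_\Delta=-M,\qquad\Phi_T=-S.$$

Now $M(\theta,\Delta)=\Delta\int(f+\frac12)/E$, and $(f+\frac12)/E$ decreases in $E$. Hence $M_\theta<0<M_\Delta$ for $0<\Delta<\theta$. For each $\theta>0$, the *gap equation*
$$\theta-\Delta=kM(\theta,\Delta)\tag{4}$$
therefore has exactly one solution $\Delta(\theta)\in(0,\theta)$. It is analytic in $(\theta,U)$, and jointly in $T$ when $T>0$.

Define the normal (insulating) branch for $\theta\ge0$, and the superfluid branch for $\theta>0$, by
$$\omega_N(\theta)=(\gamma_{\theta,0},0,0),\qquad \omega_S(\theta)=(\gamma_{\theta,\Delta},\alpha_{\theta,\Delta},a/k)\ \text{ with }\Delta=\Delta(\theta).\tag{5}$$
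Let $\rho_N(\theta)$ and $\rho_S(\theta)$ be their total densities, and set
$$\mu_N(\theta)=kJ(\theta)-\theta,\qquad \mu_S(\theta)=\Delta(\theta)+k\,n(\theta,\Delta(\theta)).$$
On both branches $k\rho_X=\mu_X+\theta$.

Define $g$ by $g(E^2)=E(f+\frac12)$. This equals $\frac E2\coth\frac E{2T}$, or $E/2$ at $T=0$, so $g$ is strictly increasing. From (3),
$$n-M+\frac12=\int\frac{g(E^2)}{\varepsilon+a},\qquad n+M+\frac12=\int\frac{g(E^2)}{\varepsilon+b}.\tag{6}$$
As $1/\varepsilon\in L^1$, all Gibbs pairs are integrable, including those on $\partial\mathcal C$. If $\Delta>0$, then $\varepsilon+b<E<\varepsilon+a$ almost everywhere, so (6) gives
$$-\tfrac12<n-M<J(a),\qquad n+M>J(b).\tag{7}$$

**Lemma 4 (Gibbs principle).** For $(\theta,\Delta)\in\mathcal C$, every admissible $(\gamma,\alpha)$ satisfies
$$\mathcal F_0+\theta n-\Delta M\ge\Phi(\theta,\Delta),$$
with equality exactly for the pair (3).

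*Proof.* For $p\ne0$ write $(\gamma+\frac12,-\alpha)=\beta(\cosh u,\sinh u)$ and $(\varepsilon+\theta,\Delta)=E(\cosh v,\sinh v)$. The integrand on the left is
$$\beta E\cosh(u-v)-T\sigma(\beta-\tfrac12)-\tfrac12(\varepsilon+\theta).$$
Its unique minimum over $u\in\mathbb R$ and $\beta\ge\frac12$ is at $u=v$, $\beta=f+\frac12$. The minimum value is the integrand of $\Phi$. ∎

**Proposition 5.** Both problems have minimizers. Every minimizer is $\omega_X(\theta)$ for some $X\in\{N,S\}$, where $\mu_X(\theta)=\mu$ in the grand canonical problem and $\rho_X(\theta)=\rho$ in the canonical problem.

*Proof.* For $(n,M)\in\mathbb R^2$ let
$$W(n,M)=\sup_{(\theta,\Delta)\in\mathcal C}\big[\Phi(\theta,\Delta)-\theta n+\Delta M\big].$$
This function is convex, lower semicontinuous, even in $M$, and at least $\Phi(0,0)$. By Lemma 4, $\mathcal F_0\ge W(n,M)$, with equality for Gibbs pairs. Consequently
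$$\min_{(n,M)\in\mathbb R^2}\,[W+\theta n-\Delta M]=\Phi(\theta,\Delta)\qquad\text{for }(\theta,\Delta)\in\mathcal C.\tag{8}$$
We have $\Phi(\theta,0)\ge\Phi(0,0)$ and $\Phi(\theta,\pm\theta)\ge\Phi(0,0)-\theta/2$. Letting $\theta\to\infty$ shows that $W=\infty$ unless $n\ge0$ and $|M|\le n+\frac12$.

Relax either problem by replacing $\mathcal F_0$ with $W$. The relaxed function of $(n,M,\rho_0)$ is lower semicontinuous. It is also coercive, because on its domain
$$V\ge Un^2+\tfrac U2(\rho_0-M)^2,\qquad 0\le\rho\le2n+\tfrac12+|\rho_0-M|.$$
So it has a minimizer.

We claim that every relaxed minimizer $(n,M,\rho_0)$ consists of the moments and condensate density of a branch state as in the proposition. This suffices. That state attains the relaxed minimum, so the two infima agree. Any true minimizer then gives a relaxed minimizer and has $\mathcal F_0=W$. It therefore gives equality in Lemma 4, and so coincides with the corresponding branch state.

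We use an elementary fact: if $W+H$ has a finite local minimum at $z$ and $H$ is smooth, then by convexity $z$ globally minimizes $W+\langle\nabla H(z),\cdot\rangle$.

*Case $\rho_0>0$.* Evenness of $W$ gives $M\ge0$. Put $\theta=U(\rho_0+M)$ and $\Delta=U(\rho_0-M)$, so that $a=k\rho_0>0$ and $b=kM\ge0$. At fixed $\rho$, the gradient of $V$ in $(n,M)$ is $(\theta,-\Delta)$. By the fact above and (8), the point $(\theta,\Delta)$ attains the supremum defining $W(n,M)$.

If $M=0$, then $\Delta=\theta>0$, and $(\theta,0)$ would give a strictly larger value. So $M>0$ and $(\theta,\Delta)$ is interior to $\mathcal C$. Hence $n=\Phi_\theta$ and $M=-\Phi_\Delta$, which forces $\Delta>0$. The identity $b=kM$ is now (4), so we obtain $\omega_S(\theta)$. In the grand canonical problem, stationarity in $\rho_0$ gives $\mu=kn+\Delta=\mu_S(\theta)$.

*Case $\rho_0=0$.* Evenness and convexity give $M=0$. Also $n\le J_0$. Otherwise the triple $(J_0,0,n-J_0)$ would have the same density, smaller $V$, and $W(J_0,0)=\Phi(0,0)\le W(n,0)$.

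In the canonical problem $0<n\le J_0$, so $n=J(\theta)$ for some $\theta\ge0$, as required.

In the grand canonical problem put $\theta=kn-\mu$. This is the derivative in $\rho_0$, so $\theta\ge0$. Varying $(n,M)$ at $\rho_0=0$ shows as above that $(\theta,0)$ attains the supremum defining $W(n,0)$. If $\theta>0$, this gives $n=J(\theta)$. If $\theta=0$, it gives $n\ge J_0$, hence $n=J_0$. In both cases $\mu=\mu_N(\theta)$. ∎

## 4. The shape of the superfluid branch

**Lemma 6 (convexity).** We have $0<\Delta'(\theta)<1$ and $\mu_S''(\theta)\ge0$. If $T>0$, then $\mu_S''(\theta)>0$.

*Proof.* By (4),
$$s:=\Delta'(\theta)=\frac{1-kM_\theta}{1+kM_\Delta}>0.$$
By (6),
$$2M=\int g(E^2)\Big(\frac1{\varepsilon+b}-\frac1{\varepsilon+a}\Big).$$
Both factors are positive and increase with $a$ at fixed $b$, the second with positive derivative. Thus $M_\theta+M_\Delta>0$, which means $s<1$.

Freeze $s$ at the point under consideration, and let $D=\partial_\theta+s\partial_\Delta$. Differentiating (4) twice along the branch gives
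$$(1+kM_\Delta)\Delta''=-kD^2M.$$
Since $n_\Delta=-M_\theta$ and $D\Phi=n-sM$, it follows that
$$\mu_S''=(1-kM_\theta)\Delta''+kD^2n=k(D^2n-sD^2M)=kD^3\Phi.\tag{9}$$

Put $u=(1+s)/(\varepsilon+a)$ and $v=(1-s)/(\varepsilon+b)$. Both are positive, and $Du=-u^2$, $Dv=-v^2$. Therefore
$$DE=\tfrac12E(u+v),\qquad D^2E=-\tfrac14E(u-v)^2,\qquad D^3E=\tfrac38E(u+v)(u-v)^2.$$
Each of the three terms in
$$D^3\Phi=\int\big[\psi'''(E)(DE)^3+3\psi''(E)\,DE\,D^2E+\psi'(E)\,D^3E\big]$$
is thus nonnegative, and the first is positive if $T>0$. ∎

**Lemma 7 (comparison).** For $\theta>0$ and $b=\theta-\Delta(\theta)$,
$$\max\{kJ(\theta),\,\theta-U\}<\mu_S(\theta)<kJ(\theta)+\theta,\tag{10}$$
$$\mu_N(b)<\mu_S(\theta),\qquad\rho_N(b)<\rho_S(\theta).\tag{11}$$
Moreover $\mu_S(0+)=kJ_0$, and $\mu_S'(0+)=-\infty$ if $T>0$.

*Proof.* Since $E\le\varepsilon+\theta$, we have $n\ge J(\theta)$, so $\mu_S>kJ(\theta)$. By (4), $\mu_S=\theta+k(n-M)$. The rest of (10) follows from (7) and $J(a)\le J(\theta)$.

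By (7) and (4), $J(b)<n+b/k$. Hence $\mu_N(b)<kn<\mu_S$ and $\rho_N(b)<n+a/k=\rho_S$.

The value of $\mu_S(0+)$ follows from (10). For $T>0$,
$$-J'(\theta)=\int\frac{dp}{4T\sinh^2((\varepsilon+\theta)/2T)}\longrightarrow\infty\qquad(\theta\downarrow0),$$
because $\varepsilon^{-2}\notin L^1(\mathbb T^3)$. The upper bound in (10) and convexity now give $\mu_S'(0+)=-\infty$. ∎

## 5. Proof of Theorem 1

We treat both ensembles together. Put $(\kappa,\lambda)=(0,\mu)$ in the grand canonical problem and $(\kappa,\lambda)=(1,k\rho)$ in the canonical problem. Set
$$\lambda_X(\theta)=\mu_X(\theta)+\kappa\theta,\qquad\lambda_0=kJ_0.$$
Call $\omega_X(\theta)$ a *candidate* if $\lambda_X(\theta)=\lambda$. By Proposition 5, the minimizers are exactly the candidates of least free energy.

**Zero temperature.** Here $\lambda_N\le0$, and every normal state is the vacuum. The function $\lambda_S$ is positive and convex, with $\lambda_S(0+)=0$. Hence $\lambda_S'\ge\lambda_S/\theta>0$, and $\lambda_S$ is an analytic diffeomorphism of $(0,\infty)$. This proves (a). From now on $T>0$.

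**The candidates.** The function $\lambda_N$ has negative derivative. It decreases from $\lambda_0$ to $-\infty$ if $\kappa=0$, and to $0$ if $\kappa=1$. So there is one normal candidate $\theta_N$ for each admissible $\lambda\le\lambda_0$, and none for $\lambda>\lambda_0$.

By Lemmas 6 and 7, $\lambda_S$ decreases from $\lambda_0$ to a minimum $\lambda_*\in(0,\lambda_0)$ and then increases to infinity. The equation $\lambda_S=\lambda$ therefore has

- a root $\theta_+$ on the increasing part, for $\lambda\ge\lambda_*$;
- a root $\theta_-$ on the decreasing part, for $\lambda_*\le\lambda<\lambda_0$.

The two roots coincide at $\lambda_*$, and there are no others. By (10), $\lambda_S>\lambda_N$, so $\theta_N<\theta_\pm$ whenever these are defined.

**Their free energies.** On the branches $\mathcal F_0=\Phi-\theta n+\Delta M$. Substitute $n=\rho-\rho_0$ and, on the superfluid branch, $\rho_0=a/k$ and $M=b/k$. This gives
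$$\mathcal F^{\rm can}(\omega_N)=\Phi(\theta,0)+U\rho^2-\theta\rho,$$
$$\mathcal F^{\rm can}(\omega_S)=\Phi(\theta,\Delta)+U\rho^2-\theta\rho+\frac{2\theta^2-b^2}{2k}.$$
A candidate has $k\rho=\lambda+(1-\kappa)\theta$. Its free energy in the relevant ensemble is therefore $G_X(\theta)+(2\kappa-1)\lambda^2/2k$, where
$$\begin{aligned}G_N(\theta)&=\Phi(\theta,0)-\frac{2\lambda\theta+(1-\kappa)\theta^2}{2k},\\ G_S(\theta)&=\Phi(\theta,\Delta)+\frac{2\theta^2-(\theta-\Delta)^2}{2k}-\frac{2\lambda\theta+(1-\kappa)\theta^2}{2k},\qquad\Delta=\Delta(\theta).\end{aligned}\tag{12}$$
The expression for $G_S$ is stationary in $\Delta$ by (4). Differentiating in $\theta$ at fixed $\lambda$ gives
$$kG_X'(\theta)=\lambda_X(\theta)-\lambda,\qquad\text{and also}\qquad G_S(0+)=G_N(0).\tag{13}$$

Let $F_N,F_\pm$ be the free energies of the candidates. For $\lambda_*\le\lambda<\lambda_0$, (13) gives
$$k(F_--F_N)=\int_0^{\theta_N}(\lambda_S-\lambda_N)\,d\theta+\int_{\theta_N}^{\theta_-}(\lambda_S-\lambda)\,d\theta>0.$$
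So $\theta_-$ never gives a minimizer. For $\lambda_*\le\lambda\le\lambda_0$ put
$$A(\lambda):=k(F_+-F_N)=\int_0^{\theta_+}(\lambda_S-\lambda)\,d\theta-\int_0^{\theta_N}(\lambda_N-\lambda)\,d\theta.\tag{14}$$
This function is continuous. We have $A(\lambda_*)>0$, since $\theta_+=\theta_-$ there. We have $A(\lambda_0)<0$, since then $\theta_N=0$ and $\lambda_S<\lambda_0$ on $(0,\theta_+)$. In between,
$$A'(\lambda)=-(\theta_+-\theta_N)<0.$$
Hence $A$ has exactly one zero $\lambda_c\in(\lambda_*,\lambda_0)$. Outside $[\lambda_*,\lambda_0]$ there is only one candidate. This proves the classification in (b), with $\mu_c=\lambda_c$ for $\kappa=0$ and $\rho_c=\lambda_c/k$ for $\kappa=1$.

At $\lambda_c$ the roots $\theta_+$ and $\theta_N$ are positive and simple. By (12), $A$ is locally analytic in $(\lambda,T,U)$. The implicit function theorem shows that $\lambda_c$ is analytic in $(T,U)$.

**First order.** Let $b_+=\theta_+-\Delta(\theta_+)$. By (11), $\lambda_N(b_+)<\lambda_c=\lambda_N(\theta_N)$, so $b_+>\theta_N$. The superfluid minimizer thus has
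$$E\ge\varepsilon+b_+>\varepsilon+\theta_N\qquad\text{for every }p.$$
The entropy density $\sigma(f)$ strictly decreases in $E$, so $S_+<S_N$. For $\kappa=0$ the density jump is $(\theta_+-\theta_N)/k>0$. This proves (c).

**Dependence on temperature.** At a candidate, the expressions (12) are stationary in $\theta$ and $\Delta$. So only the explicit dependence on $T$ contributes to $\partial_TA$, and $\partial_TA=k(S_N-S_+)$. Therefore
$$\partial_T\lambda_c=\frac{k(S_N-S_+)}{\theta_+-\theta_N}>0.$$

For $\kappa=0$, (10) gives $\theta_+<\mu_c+U$ and $\mu_c>kJ(\theta_+)$. For $\kappa=1$, apply Lemma 4 with parameters $(\theta_N,0)$ to the superfluid minimizer:
$$F_+\ge\Phi(\theta_N,0)-\theta_N(\rho-\rho_0)+U\rho^2-U\rho_0^2=F_N+\rho_0(\theta_N-U\rho_0).$$
At coexistence this gives $\theta_N\le U\rho_0<U\rho_c$, while $\rho_c=J(\theta_N)$. Together with $\lambda_c<\lambda_0$, we obtain
$$kJ(\mu_c+U)<\mu_c<kJ_0,\qquad J(U\rho_c)<\rho_c<J_0.\tag{15}$$
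For fixed $\theta\ge0$, $J(T,\theta)$ tends to $0$ as $T\to0$ and to $\infty$ as $T\to\infty$. By (15), so do $\mu_c$ and $\rho_c$. This proves (d), including (1). ∎

## 6. Proof of Theorem 2

**Weak coupling.** On $[-\pi,\pi]^3$ we have $\varepsilon\asymp|p|^2$ and $\varepsilon=|p|^2+O(|p|^4)$. Hence, as $a\downarrow0$,
$$\int\frac{dp}\varepsilon-\int\frac{dp}{\varepsilon+a}=\int\frac{a\,dp}{\varepsilon(\varepsilon+a)}=\frac{\sqrt a}{4\pi}+O(a).$$
Indeed, replacing $\varepsilon$ by $|p|^2$ changes the integrand by $O(a|p|^{-2})$, and extending the integral to $\mathbb R^3$ costs $O(a)$.

Also $g(z)=T+z\tilde g(z)$ with $\tilde g$ smooth on $[0,\infty)$. So (6) gives, as $\theta\to0$ in $\mathcal C$,
$$n-M=J_0-\frac{T\sqrt a}{4\pi}+O(\theta),\qquad n+M=J_0-\frac{T\sqrt b}{4\pi}+O(\theta).$$

Set $h=UT/4\pi$, $\theta=h^2t$, $\sqrt a=hx$ and $\sqrt b=hy$, so that $2t=x^2+y^2$. For bounded $t$, equation (4) becomes $x=y+y^2+O(U)$. Recall that $\mu_S=\theta+k(n-M)$. It follows that $h^{-2}(\lambda_X(h^2t)-\lambda_0)$ converges locally uniformly on $[0,\infty)$ to $\ell_X(t)$, where
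$$\ell_N(t)=-(1-\kappa)t-2\sqrt t,\qquad \ell_S(t)=(1+\kappa)t-2y-2y^2,$$
and $y\ge0$ is now defined by $t=y^2+y^3+\frac12y^4$.

The derivative
$$\ell_S'(t)=1+\kappa-\frac{2(2+1/y)}{2+3y+2y^2}$$
increases strictly from $-\infty$ to $1+\kappa$. Passing to the limit in (10) gives $\ell_S-\ell_N\ge t$. So the argument around (14) applies to the pair $(\ell_S,\ell_N)$. Its area function decreases strictly and has a unique zero in $(\min\ell_S,0)$. We define $-c_\kappa$ to be this zero.

Fix a level $\ell\in(\min\ell_S,0)$. By convexity and locally uniform convergence, the rescaled roots $\theta_+/h^2$ and $\theta_N/h^2$ at $\lambda=\lambda_0+h^2\ell$ converge to the corresponding roots for the limit pair. Hence $h^{-4}A(\lambda_0+h^2\ell)$ converges to the limiting area function. Taking $\ell$ on either side of $-c_\kappa$ gives
$$\lambda_c=\lambda_0-c_\kappa h^2+o(h^2),$$
which is the assertion.

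*Remark (not used in the proofs).* Numerically $c_0\approx1.42$ and $c_1\approx0.64$. The combinations $\frac{2\pi}3\zeta(3/2)^{-2}c_0\approx0.44$ and $\frac{8\pi}3\zeta(3/2)^{-4/3}c_1\approx1.49$ agree with the dilute continuum constants of [3].

**Strong coupling.** Put $L=T\ln U$. We use the elementary bounds
$$e^{-(\theta+12)/T}\le J(\theta)\le\frac1{e^{\theta/T}-1},\qquad0\le-\Phi(\theta,0)\le TJ(\theta).\tag{16}$$
For $r>0$, the trial state $\gamma\equiv r^2$, $\alpha\equiv-r$, $\rho_0=r$ is admissible and has density $r+r^2$. It satisfies
$$\mathcal F^{\rm can}\le6r^2+2Ur^3+Ur^4.\tag{17}$$

*Grand canonical problem.* Take $\mu=c\,(27L^4/32U)^{1/3}$ with $c>0$ fixed, so that $\mu\to0$. The equation $kJ(\theta_N)=\theta_N+\mu$ and (16) give $\theta_N\sim L$ and
$$F_N=\Phi(\theta_N,0)-\frac{(\theta_N+\mu)^2}{4U}\sim-\frac{L^2}{4U}.$$
Let
$$w=\max_{r\ge0}(\mu r-2Ur^3)=c^{3/2}\frac{L^2}{4U}.$$
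The maximum is attained at $r=\sqrt{\mu/6U}$. With this $r$, (17) gives $\min\mathcal F\le-w+o(1/U)$. If $c>1$, this lies below $F_N$ for large $U$, so $\mu>\mu_c$.

Conversely, any superfluid candidate has $\Delta+kn=\mu\le1$. Thus $n\le1/k$ and $0<\rho_0-M=\Delta/U\le1/U$. Jensen's inequality gives $S\le\sigma(n)=O(L/U)$, and Cauchy–Schwarz gives $M^2\le n(1+n)$. Since $V\ge2UnM$,
$$\mathcal F\ge-\mu M+\frac{2UM^3}{1+n}-O(L/U)\ge-\sqrt{1+n}\;w-O(L/U).$$
If $c<1$, this exceeds $F_N$ for large $U$, so $\mu<\mu_c$.

*Canonical problem.* By (15) and (16), $\rho_c>e^{-(12+U\rho_c)/T}$. This implies $\liminf U\rho_c/L\ge1$.

Now take $\rho=cL/U$ with $c>1$. Then $\theta_N\sim L$ and
$$F_N=\Phi(\theta_N,0)-\theta_N\rho+U\rho^2\sim(c^2-c)L^2/U.$$
The trial state with $r+r^2=\rho$ has $\mathcal F^{\rm can}\le O(L^3/U^2)$ by (17). So $\rho>\rho_c$ for large $U$. This proves (2). ∎

## 7. Proof of Theorem 3

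(a) By Theorem 2, $\mu_c(T,\cdot)$ extends continuously to the compact interval $[0,\infty]$, with value $0$ at both ends. Set $\mu_c(0,\cdot)=0$ and
$$\mu^*(T)=\max_U\mu_c(T,U).$$
By Theorem 1(d), $\mu^*$ is strictly increasing and unbounded. The functions $\mu_c(T,\cdot)$ are monotone and pointwise continuous in $T\ge0$. Dini's theorem therefore shows that $\mu^*$ is continuous on $[0,\infty)$. Let $T_*$ be its inverse.

For $T,\mu>0$, the analytic function $U\mapsto\mu_c(T,U)-\mu$ is negative near $0$ and near $\infty$. It therefore has finitely many zeros. Its maximum is negative, zero or positive according as $T<T_*(\mu)$, $T=T_*(\mu)$ or $T>T_*(\mu)$. The claims follow from Theorem 1(a),(b).

(b) The case $T=0$ is Theorem 1(a), so let $T>0$. Take $\kappa=1$ in (12) and hold $\rho=\lambda/k$ fixed. Stationarity gives
$$\partial_U(F_+-F_N)=-\frac{2\theta_+^2-b_+^2}{k^2}<0.$$
Also $\partial_\rho(F_+-F_N)=A'(\lambda)<0$. Hence $\partial_U\rho_c<0$. By Theorem 2, $\rho_c(T,\cdot)$ is a decreasing bijection from $(0,\infty)$ onto $(0,J_0)$, and Theorem 1(b) applies. ∎

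## 8. Higher dimensions

Define the model on $\mathbb T^d$ by the same formulas. The formula conjectured in [1] turns out to hold, among dimensions $d\ge3$, exactly when $d\ge5$ and the coupling does not exceed an explicit threshold.

**Theorem 8.** Theorem 1 holds for $d=4$. For $d\ge5$ and $T>0$, put
$$I=\int\frac{\coth(\varepsilon/2T)}{2\varepsilon},\qquad \chi=\int\frac1{4T\sinh^2(\varepsilon/2T)}.$$
With $\kappa,\lambda$ as in Section 5, let $U_\kappa(T)$ be the unique positive solution of
$$2U\chi=\kappa+\frac1{1+2UI}.$$

- If $U\le U_\kappa(T)$, the minimizer is unique for every $\lambda$. It is superfluid exactly when $\lambda>2UJ(T,0)$, and $\rho_0$ is continuous in $\lambda$.
- If $U>U_\kappa(T)$, there is a critical value $\lambda_c<2UJ(T,0)$ for which the classification of minimizers in Theorem 1(b) and the jumps in Theorem 1(c) hold.

*Proof.* Sections 3–5 use only that $\varepsilon$ is bounded and almost everywhere positive, that $\varepsilon^{-1}\in L^1$, and that $\varepsilon^{-2}\notin L^1$. This covers $d=4$. The last condition is needed only to show that $\lambda_S'(0+)<0$.

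For $d\ge5$ we have $\varepsilon^{-2}\in L^1$. By (4) and dominated convergence, $\theta/\Delta(\theta)\to1+kI$ as $\theta\to0$. The integrands in (6) have gradients bounded by a multiple of $\varepsilon^{-2}$ near the apex of $\mathcal C$. Since $n$ is even in $\Delta$, it follows that $n(\theta,\Delta)=J_0-\chi\theta+o(\theta)$. Hence
$$\lambda_S'(0+)=\kappa+\frac1{1+kI}-k\chi.$$
This decreases strictly in $U$ and vanishes at $U_\kappa(T)$.

If it is negative, the comparison of candidates in Section 5 applies unchanged. Otherwise, Lemma 6 shows that $\lambda_S$ increases strictly from $\lambda_0$ to infinity. There is then exactly one candidate for each $\lambda$. As $\lambda\downarrow\lambda_0$, its parameter $\theta$ tends to $0$, and so does $\rho_0\le2\theta/k$. ∎
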